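\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathfrak{X}_1}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Continua of valuation rings and one-dimensional integrally closed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the one-dimensional integrally closed local domains that contain an uncountable field or a complete Noetherian local domain of positive dimension. No restriction is placed on the quotient field. Up to the choice of a residue field, these rings correspond bijectively to the sets of rank one valuation rings that are compact and connected in the inverse topology. The classification extends to integrally closed domains with nonzero pseudoradical. It rests on an approximation theorem for compact sets of rank one valuation rings, which shows that such a set is determined by its intersection and that its irredundant members are its isolated points. For a function field in two or more variables, the resulting correspondence between compact sets and rings holds if and only if the base field is uncountable. We also answer in the negative a 1968 question of Gilmer and Heinzer on irredundant representations of $v$-domains.
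\end{abstract}

\noindent{\bf Keywords} $\bullet$ Zariski--Riemann space $\bullet$ valuation ring $\bullet$ integrally closed domain $\bullet$ approximation theorem $\bullet$ irredundant intersection $\bullet$ Kronecker function ring

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 13A18, 13F30, 13B22, 13F05

\section{Introduction}

This article is concerned with recovering a set of valuation rings from its intersection, and with the classification of rings that results when this can be done. By a theorem of Krull, an integrally closed domain is determined by its valuation overrings. To turn that theorem into a classification one must know which sets of valuation rings occur, that is, which valuation rings are forced to contain the intersection of a given set. As a rule there are many. For example, every valuation overring of a normal Noetherian domain contains the intersection of the localizations at height one primes. Olberding \cite{O16} showed that the inverse topology is the right one for such questions: in a \emph{minimal} representation of a ring, the irredundant valuation rings are the isolated ones. But minimal representations are produced by Zorn's Lemma, and the general theory does not say which sets they are.

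Work on the classification problem has concentrated on overrings of two-dimensional Noetherian domains \cite{LT,OT}. Heinzer, Loper, Olberding and Toeniskoetter proved that, over any local base ring, the residually algebraic integrally closed local rings are the intersections of Zariski closed connected sets of dominating valuation rings \cite{HLOT1}. For overrings of a two-dimensional regular local ring they showed that the set is determined by the ring \cite{HLOT2}. Even rings of Krull dimension one are varied. The first integrally closed local example other than a valuation ring is Krull's \cite{Kru}. His conjecture that no such example is completely integrally closed was refuted by Nagata \cite{Nag}; see also \cite{Rib}. Recently the \emph{interval rings}, built from an arc of monomial valuations on a two-dimensional regular local ring, have been proposed as building blocks for the general theory \cite{HLOT3}.

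We classify the one-dimensional integrally closed local domains in an arbitrary field, under a hypothesis on the size of a base ring. Over the complex numbers the result reads as follows.

\begin{quote}\it
Let $F$ be any extension field of $\bC$. The one-dimensional integrally closed local $\bC$-algebras with quotient field $F$ and residue field $\bC$ are precisely the rings
$$\bC+\bigcap_{V\in X}\M_V,$$
where $X$ is a nonempty compact connected set of rank one valuation rings of $F/\bC$ and $\M_V$ is the maximal ideal of $V$. The set $X$ is uniquely determined by the ring.
\end{quote}

In place of $\bC$ we allow any \emph{large} base ring (Definition~\ref{large}), and we allow arbitrary residue fields. Thus the results apply to overrings of $\bC[x_1,\ldots,x_n]$, of $\bZ_p[x_1,\ldots,x_n]$, and of $k[[x_1,\ldots,x_n]]$ for every field $k$ and every $n\geq1$. That a one-dimensional local domain gives rise to a compact set is standard. The substance of the theorem is that the intersection of a compact set acquires no further rank one valuation overrings. This is not a formal fact: it holds for the valuations of $\bQ_p(x,y)$ over $\bZ_p$, and it fails for the valuations of $\bQ(x,y)$ over $\bZ_{(p)}$.

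Section 2 collects the standard facts we need. In Section 3 we extend the weak approximation theorem from finite sets to compact sets of rank one valuation rings. In Section 4 we deduce the classification, for all integrally closed domains over a large base whose nonzero prime ideals have nonzero intersection. Section 5 returns to the questions of \cite{O16}. We show there that in any large integrally closed domain, every rank one valuation overring centered on a height one prime is critical, and that for the compact sets of Section 3 irredundance is a topological property with no assumption of minimality. Section 6 gives the counterexamples over countable rings.

In Section 7, which is independent of Sections 3--6, we use a Cantor set of valuation rings to settle a question of Gilmer and Heinzer \cite{GH68} that was answered in a special case in \cite{O16}. We construct a completely integrally closed domain that is an irredundant intersection of valuation rings, while its largest Kronecker function ring is not.

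\section{Compact sets of rank one valuation rings}

We use the following notation throughout.
\begin{itemize}
\item $F$ is a field, and a valuation ring of $F$ is one with quotient field $F$.
\item For a subring $D$ of $F$, $\X(D)$ is the set of rank one valuation rings of $F$ containing $D$.
\item For a set $X$ of valuation rings, $\cA(X)=\bigcap_{V\in X}V$ and $\cJ(X)=\bigcap_{V\in X}\M_V$.
\end{itemize}
As in \cite[Section 4]{O16}, the default topology is the \emph{inverse topology}. It has as a subbasis of open sets the sets $\{V:f\in\M_V\}$ with $f\in F$. Equivalently, the sets $\{V:f\in V\}$ form a subbasis of closed sets. If $V$ and $W$ are distinct rank one valuation rings, the classical approximation theorem gives $f\in\M_V$ with $1/f\in\M_W$. Hence $\X(D)$ is Hausdorff. A \emph{continuum} is a nonempty compact connected set.

The map that sends a nontrivial valuation $v:F^\times\to\bR$ to its valuation ring is continuous when valuations are given the topology of pointwise convergence. We use this to produce compact sets. The first lemma goes in the other direction.

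\begin{lemma}\label{normalize}
Let $X$ be a nonempty compact set of rank one valuation rings of $F$. There are $t_1,\ldots,t_r\in F^\times$ and, for each $V\in X$, a real valuation $v$ with valuation ring $V$, such that the functions
$$\widehat f:X\to\bR,\qquad \widehat f(V)=v(f)\qquad(f\in F^\times)$$
are continuous, separate the points of $X$, and satisfy $\max_i\widehat{t_i}=1$.
\end{lemma}

\begin{proof}
By compactness there are $t_1,\ldots,t_r\in F^\times$ such that each $\M_V$ contains some $t_i$. Scale $v$ so that $\max_iv(t_i)=1$. Let $p,q$ be integers with $q>0$. If $p\geq0$, then $v(f)>p/q$ if and only if $f^q/t_i^p\in\M_V$ for all $i$. If $p<0$, then $v(f)>p/q$ if and only if $f^q/t_i^p\in\M_V$ for some $i$. So $\{\widehat f>p/q\}$ is open. Replacing $f$ by $1/f$ shows that $\{\widehat f<p/q\}$ is open too. Finally, if $f$ lies in exactly one of two valuation rings in $X$, then $\widehat f$ separates them.
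\end{proof}

Whenever a compact set $X$ is under discussion we fix such a normalization. The functions $\widehat f$ are then bounded and attain their extrema.

By a \emph{G-domain of $F$} we mean a subring $A\neq F$ such that $A[1/t]=F$ for some nonzero $t\in A$. Equivalently, $A\ne F$, $A$ has quotient field $F$, and the \emph{pseudoradical} of $A$, the intersection of its nonzero prime ideals, is nonzero. Every one-dimensional local domain is a G-domain of its quotient field. The next lemma is known. The space in it is the Berkovich spectrum \cite{Ber} of $F$ for the $t$-adic norm, and for (3) see \cite[Proposition 4]{GH66}.

\begin{lemma}\label{G}
Let $A$ be a G-domain of $F$, say $A[1/t]=F$, and let $X=\X(A)$.
\begin{enumerate}
\item[\rm(1)] Every valuation overring of $A$ other than $F$ is contained in a unique member of $X$. The set $X$ is nonempty and compact, and $t\in\cJ(X)$.
\item[\rm(2)] If $A$ is integrally closed, then $\cJ(X)$ is the pseudoradical of $A$. In particular, $\cJ(X)\subseteq A$.
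\item[\rm(3)] $A$ is completely integrally closed if and only if $A=\cA(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W\neq F$ be a valuation overring of $A$. One exists because $A$ is not a field. Since $W[1/t]=F$, every nonzero prime of $W$ contains $t$. So $W$ has a height one prime, and the localization at this prime is the unique member of $X$ containing $W$. In particular $t\in\cJ(X)$. For $f\in F^\times$ choose $n_f$ with $t^{n_f}f,\,t^{n_f}/f\in A$. The real valuations $v$ with $v\geq0$ on $A$ and $v(t)=1$ form a closed subset of $\prod_f[-n_f,n_f]$, and $X$ is a continuous image of this set.

(2) If $W\subseteq V$ are as in (1), then $\cJ(X)\subseteq\M_V\subseteq\M_W$. Hence $\cJ(X)$ is contained in $A$. It is also contained in every nonzero prime of $A$, since each of these is the center of some $W$. Conversely, every member of $X$ has nonzero center on $A$.

(3) An intersection of rank one valuation rings is completely integrally closed. If $A$ is completely integrally closed, then by (2) the rings $A$ and $\cA(X)$ share the nonzero ideal $\cJ(X)$. So $\cA(X)$ is almost integral over $A$, and hence equal to $A$.
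\end{proof}

\section{Approximation on compact sets}

Several extensions of the weak approximation theorem to infinite sets are known. Anscombe, Dittmann and Fehm \cite{ADF} treat compact sets of valuations of any rank in a constructible topology, assuming that some monic polynomial has no root in the residue fields, with finitely many exceptions allowed. Olberding \cite{O17} proves that a Zariski quasicompact set $X$ of rank one valuation rings with $\cJ(X)\neq0$ has a B\'ezout intersection. These results belong to the theory of Pr\"ufer domains. Sets that are compact in the inverse topology can be connected, and their intersections can be far from Pr\"ufer. What we assume instead is that the base ring has many elements.

\begin{definition}\label{large}
A domain $D$ is \emph{large} if at least one of the following holds.
\begin{enumerate}
\item[(a)] $D$ has an uncountable subset in which the difference of any two distinct elements is a unit of $D$.
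\item[(b)] There is a ring homomorphism $\bZ[[T]]\to D$ that does not send $T$ to $0$.
\end{enumerate}
\end{definition}

A local domain with uncountable residue field, in particular an uncountable field, satisfies (a). A complete Noetherian local domain that is not a field satisfies (b). Every domain containing a large domain is large. For the rest of this section, $D$ is a large subring of $F$.

The difficulty in all that follows is that $v(f+g)$ need not equal $\min\{v(f),v(g)\}$. On an infinite set $X$, every combination $f+\lambda g$ may suffer cancellation somewhere. We show that the cancellation can be made small on average, uniformly on $X$. This is an analogue of Jensen's formula for the mean of $\log|f+\lambda g|$ over the unit circle. Products of linear factors from distinct residue classes, and the use of uncountability to bound them, are familiar from the theory of ultrametric Banach algebras; see Escassut's work on strongly valued fields \cite{Esc}, and \cite[Section 3]{Ked}.

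\begin{lemma}\label{average}
Let $X$ be a nonempty compact subset of $\X(D)$. There is a constant $c$ such that for all $f,g\in F^\times$ there exist $h\in F^\times$ and an integer $N\geq1$ with
$$0\ \leq\ \frac1N\,\widehat h-\min\{\widehat f,\widehat g\}\ \leq\ c\quad\text{on }X.$$
\end{lemma}

\begin{proof}
In case (a), let $\Lambda$ be the given uncountable set and put $c_0=0$. In case (b), let $s$ be the image of $T$ and put $c_0=\max_X\widehat s$. For $\sigma\in\{0,1\}^{\bN}$ let $\lambda_\sigma$ be the image of $\sum_{i\geq0}\sigma_iT^i$, and let $\Lambda$ be the set of all $\lambda_\sigma$. For $\sigma\neq\tau$, let $d(\sigma,\tau)$ be the number of initial coordinates in which $\sigma$ and $\tau$ agree. Then $\lambda_\sigma-\lambda_\tau$ is $s^{d(\sigma,\tau)}$ times a unit of $D$. So the $\lambda_\sigma$ are distinct, and $v(\lambda_\sigma-\lambda_\tau)\leq c_0\,d(\sigma,\tau)$ on $X$. In both cases we show that $c=1+2c_0$ works.

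Fix $f$ and $g$, and remove $-f/g$ from $\Lambda$ if it belongs to $\Lambda$. For $\lambda\in\Lambda$ define
$$u_\lambda(V)=v(f+\lambda g)-\min\{v(f),v(g)\}.$$
This is a nonnegative continuous function on $X$. For $\lambda\neq\mu$ in $\Lambda$, the identities
$$(\lambda-\mu)g=(f+\lambda g)-(f+\mu g),\qquad(\lambda-\mu)f=\lambda(f+\mu g)-\mu(f+\lambda g)$$
give
\begin{equation}\label{two}
\min\{u_\lambda(V),u_\mu(V)\}\leq v(\lambda-\mu)\qquad(V\in X).
\end{equation}
For each positive integer $M$ let $\Lambda_M=\{\lambda\in\Lambda:u_\lambda\leq M\text{ on }X\}$. Since $X$ is compact, $\Lambda$ is the increasing union of the $\Lambda_M$. We claim there exist $M$ and a finite set $E\subseteq\Lambda_M$ with $N:=|E|\geq M$ such that
\begin{equation}\label{spread}
\sum_{\lambda\in E\setminus\{\mu\}}v(\lambda-\mu)\leq2c_0N\qquad(\mu\in E,\ V\in X).
\end{equation}

In case (a) some $\Lambda_M$ is infinite, and any $M$ of its elements will do. In case (b), view $\Lambda$ as a subset of $\{0,1\}^{\bN}$ with the uniform product measure. The closures of the $\Lambda_M$ increase and cover all but at most one point, so for some $M$ the closure of $\Lambda_M$ has measure at least $1/2$. Hence for every $n\geq1$, at least $2^{n-1}$ of the $2^n$ cylinders of length $n$ meet $\Lambda_M$. Choose $n$ with $N=2^{n-1}\geq M$, and let $E$ consist of $N$ elements of $\Lambda_M$ from distinct cylinders of length $n$. Fix $\tau\in E$. The number of $\sigma\in E\setminus\{\tau\}$ with $d(\sigma,\tau)\geq j$ is at most $2^{n-j}$ for $1\leq j<n$, and is $0$ for $j\geq n$. Thus $\sum_{\sigma\neq\tau}d(\sigma,\tau)\leq2^n=2N$, which proves the claim.

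Let $h=\prod_{\lambda\in E}(f+\lambda g)$. Given $V\in X$, choose $\mu\in E$ for which $u_\mu(V)$ is largest. By (\ref{two}), $u_\lambda(V)\leq v(\lambda-\mu)$ for all other $\lambda\in E$. So by (\ref{spread}),
$$0\leq v(h)-N\min\{v(f),v(g)\}=\sum_{\lambda\in E}u_\lambda(V)\leq M+2c_0N\leq cN.\qedhere$$
\end{proof}

\begin{theorem}\label{dense}
If $X$ is a nonempty compact subset of $\X(D)$, then every continuous function $X\to\bR$ is a uniform limit of functions $\widehat h/N$ with $h\in F^\times$ and $N\geq1$.
\end{theorem}

\begin{proof}
The functions $\widehat h/N$ form a $\bQ$-vector space $L_0$, so their uniform closure $L$ is an $\bR$-vector space. Any two members of $L_0$ can be written as $\widehat f/m$ and $\widehat g/m$, with $m$ as large as we like, by raising elements to powers. By Lemma~\ref{average} their minimum is within $c/m$ of a member of $L_0$. Since $c$ does not depend on $f$ and $g$, this minimum lies in $L$. It follows that $L$ is a closed vector sublattice of the space of continuous functions. By Lemma~\ref{normalize}, $L$ separates points and contains $1=\max_i\widehat{t_i}$. The lattice form of the Stone--Weierstrass Theorem now shows that $L$ contains every continuous function.
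\end{proof}

\begin{theorem}\label{approx}
Let $X_1,\ldots,X_n$ be pairwise disjoint nonempty compact subsets of $\X(D)$, let $a_1,\ldots,a_n\in F$ and let $b\in F^\times$. Then there is $a\in F$ such that $a-a_i\in b\M_V$ for all $i$ and all $V\in X_i$.
\end{theorem}

\begin{proof}
Each $X_i$ is open and closed in the compact set $X=\bigcup_iX_i$. By Theorem~\ref{dense} there is $e_i\in F^\times$ with $\widehat{e_i}\geq1$ on $X_i$ and $\widehat{e_i}\leq-1$ on $X\setminus X_i$. For $r\geq1$, put $\varphi_i=1/(1+e_i^r)$. Then $v(\varphi_i-1)\geq r$ on $X_i$ and $v(\varphi_i)\geq r$ on $X\setminus X_i$. The values of $b$ and of the nonzero $a_j$ are bounded on $X$, so $a=\sum_j\varphi_ja_j$ has the required property when $r$ is large.
\end{proof}

We can now recover a compact set from its intersection, and even from the intersection of its maximal ideals.

\begin{theorem}\label{rigid}
Let $X$ be a nonempty compact subset of $\X(D)$. Then $\cJ(X)\neq0$, and the only rank one valuation rings of $F$ that contain $\cJ(X)$ are the members of $X$. Every ring $A$ with $\cJ(X)\subseteq A\subseteq\cA(X)$ is a G-domain of $F$ with $\X(A)=X$.
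\end{theorem}

\begin{proof}
By Theorem~\ref{dense} there is $t\in F^\times$ with $\widehat t\geq1$ on $X$. Then $t\in\cJ(X)$, and for each $f\in F$ we have $t^nf\in\cJ(X)$ for large $n$. So $A[1/t]=F$ for every ring $A$ as in the statement.

Let $W$ be a rank one valuation ring containing $\cJ(X)$. For $d\in D$ we have $td^n\in\cJ(X)\subseteq W$ for all $n$, so $d\in W$. Thus $W\in\X(D)$. Suppose $W\notin X$, and choose $y\in F\setminus W$. Theorem~\ref{approx}, applied to $X$ and $\{W\}$, gives $a\in\cJ(X)$ with $a-y\in\M_W$. Then $a\notin W$, a contradiction. The equality $\X(A)=X$ follows.
\end{proof}

Together with Lemma~\ref{G}, this gives the following correspondence.

\begin{corollary}\label{cic}
The maps $X\mapsto\cA(X)$ and $A\mapsto\X(A)$ are mutually inverse inclusion-reversing bijections between the nonempty compact subsets of $\X(D)$ and the completely integrally closed G-domains of $F$ that contain $D$. \qed
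\end{corollary}

\section{Integrally closed domains with nonzero pseudoradical}

We continue to assume that $D$ is a large subring of $F$. For a nonempty compact subset $X$ of $\X(D)$, let
$$\cR(X)=\cA(X)/\cJ(X).$$
This is a reduced $D$-algebra. When $X$ is a single valuation ring, it is the residue field. It is a standard observation, basic to Huber's theory of adic spaces, that the integrally closed rings between $\cJ(X)$ and $\cA(X)$ are described by subrings of $\cR(X)$. Theorem~\ref{rigid} adds that every compact set occurs, and that different compact sets give different rings.

\begin{theorem}\label{classify}
The map $A\mapsto\bigl(\X(A),\,A/\cJ(\X(A))\bigr)$ is a bijection from the integrally closed G-domains of $F$ containing $D$ onto the pairs $(X,R)$ in which $X$ is a nonempty compact subset of $\X(D)$ and $R$ is a $D$-subalgebra of $\cR(X)$ that is integrally closed in $\cR(X)$. If $A$ corresponds to $(X,R)$, then the following statements hold.
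\begin{enumerate}
\item[\rm(1)] The nonzero prime ideals of $A$ correspond to the prime ideals of $R$.
\item[\rm(2)] The idempotents of $R$ correspond to the subsets of $X$ that are open and closed.
\item[\rm(3)] $A$ is local of dimension one if and only if $R$ is a field. In this case $X$ is a continuum.
\item[\rm(4)] If $A$ has dimension one, then the connected components of $X$ are the sets $\X(A_M)$, where $M$ ranges over the maximal ideals of $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be a ring with $\cJ(X)\subseteq A\subseteq\cA(X)$. If $b\in\cA(X)$ and $p(b)\in\cJ(X)$ for a nonconstant monic polynomial $p$ over $A$, then $b$ is a root of the monic polynomial $p-p(b)$ over $A$. Since $\cA(X)$ is integrally closed in $F$, it follows that the integral closure of $A$ in $F$ is the preimage of the integral closure of $A/\cJ(X)$ in $\cR(X)$. With Lemma~\ref{G}, this shows that the map is well defined and injective. Given a pair $(X,R)$, let $A$ be the preimage of $R$ in $\cA(X)$. Then $A$ is integrally closed, and by Theorem~\ref{rigid} it is a G-domain with $\X(A)=X$. So the map is surjective.

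(1) This follows from Lemma~\ref{G}(2).

(2) The idempotents of $\cR(X)$ are integral over $R$, so they lie in $R$. If $a\in\cA(X)$ represents an idempotent, then the open sets $\{V:a\in\M_V\}$ and $\{V:1-a\in\M_V\}$ partition $X$. This partition determines $a$ modulo $\cJ(X)$. By Theorem~\ref{approx}, every partition of $X$ into two open sets arises in this way.

(3) This follows from (1) and (2), since $R$ is reduced.

(4) The set $\X(A_M)$ consists of the members of $X$ centered on $M$. So these sets partition $X$, and by (3) each is a continuum. The ring $R$ is reduced and zero-dimensional, so any two of its maximal ideals are separated by an idempotent. By (2), no connected subset of $X$ meets two of the sets $\X(A_M)$.
\end{proof}

For residually algebraic rings the datum $R$ is redundant, and we obtain the classification described in the introduction.

\begin{corollary}\label{local}
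Suppose $D$ is local with residue field $k$, and let $\cB(X)$ denote the integral closure of $D+\cJ(X)$ in $F$. The map $X\mapsto\cB(X)$ is an inclusion-reversing bijection between
\begin{enumerate}
\item[\rm(a)] the continua of rank one valuation rings of $F$ that dominate $D$, and
\item[\rm(b)] the one-dimensional integrally closed local domains with quotient field $F$ that dominate $D$ and have residue field algebraic over $k$.
\end{enumerate}
The valuation overrings of $\cB(X)$ other than $F$ are the valuation rings $W$ of $F$ such that $D\subseteq W\subseteq V$ for some $V\in X$. If $k$ is algebraically closed, then $\cB(X)=D+\cJ(X)$.
\end{corollary}

\begin{proof}
Let $X$ be as in (a). The image of $D$ in $\cR(X)$ is $k$. The integral closure $R$ of $k$ in $\cR(X)$ is reduced and zero-dimensional. By Theorem~\ref{classify}(2) it has no nontrivial idempotents, so it is a field. The ring corresponding to $(X,R)$ is $\cB(X)$, which is therefore as in (b) and satisfies $\X(\cB(X))=X$. If $k$ is algebraically closed, then $R=k$.

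Conversely, let $B$ be as in (b), and let $(X,R)$ be the corresponding pair. Then $X$ is a continuum and $\cJ(X)$ is the maximal ideal of $B$, so the members of $X$ dominate $D$. Since $R$ is algebraic over $k$ and integrally closed in $\cR(X)$, it is the integral closure of $k$ in $\cR(X)$. Hence $B=\cB(X)$.

By Lemma~\ref{G}(1), every valuation overring of $\cB(X)$ other than $F$ lies in a member of $X$. If $D\subseteq W\subseteq V\in X$, then $\cJ(X)\subseteq\M_V\subseteq W$, so $\cB(X)\subseteq W$.
\end{proof}

The counterexamples to Krull's conjecture over $D$ can be read off as well.

\begin{corollary}
The one-dimensional completely integrally closed local domains with quotient field $F$ that contain $D$ are the rings $\cA(X)$, where $X$ is a continuum in $\X(D)$ on which every function $\widehat f$ with minimum $0$ vanishes identically. The continuum $X$ is unique, and $\cA(X)$ is a valuation ring if and only if $X$ is a point.
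\end{corollary}

\begin{proof}
By Corollary~\ref{cic} and Theorem~\ref{classify}(3), the rings in question are the $\cA(X)$ for which $\cR(X)$ is a field. Since $\cJ(X)$ lies in the Jacobson radical of $\cA(X)$, this means that every element of $\cA(X)\setminus\cJ(X)$ is a unit of $\cA(X)$, which is the stated condition. The last assertion holds because $X=\X(\cA(X))$.
\end{proof}

\begin{example}
When $X=\{V\}$, the ring $\cB(X)$ is the preimage in $V$ of the algebraic closure of $k$ in $V/\M_V$. This is Krull's construction. When $D$ is a large two-dimensional regular local ring and $X$ is an arc of monomial valuation rings, $\cB(X)$ is an interval ring in the sense of \cite{HLOT3}.

Now let $F=\bC(x_1,\ldots,x_n)$. For $w\in\bR_{>0}^n$ with $\sum w_i=1$, let $V_w$ be the ring of the monomial valuation with weights $w$. The map $w\mapsto V_w$ is continuous and injective. So for each continuum $\Gamma$ in this open simplex, $A=\bC+\bigcap_{w\in\Gamma}\M_{V_w}$ is a one-dimensional integrally closed local overring of $\bC[x_1,\ldots,x_n]$ with $\X(A)$ homeomorphic to $\Gamma$. The space $\X(A)$ is an isomorphism invariant of $A$, and every continuum in $\bR^{n-1}$ occurs.
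\end{example}

\section{Irredundance and critical valuation rings}

In this section $A$ is an integrally closed domain with quotient field $F$. We follow the terminology of \cite{O16}. A \emph{representation} of $A$ is a set $Y$ of valuation overrings with $\cA(Y)=A$. A member of $Y$ is \emph{irredundant} if it cannot be omitted, and $Y$ is irredundant if all its members are. A valuation overring is \emph{critical} if it belongs to every inverse closed representation. By \cite[(4.10)]{O16}, $V$ is critical if and only if, whenever $A$ is an intersection of finitely many integrally closed overrings, $V$ contains one of them.

Valuation overrings that are localizations of $A$ are critical \cite[Proposition 4.11]{O16}. In particular, for a Krull domain the valuation ring at each height one prime is critical. The next theorem extends this last fact to all large integrally closed domains, with a continuum in place of a single valuation ring.

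\begin{theorem}\label{critical}
Suppose $A$ is large, and let $P$ be a height one prime ideal of $A$. The rank one valuation overrings of $A$ centered on $P$ form a continuum, and all of them are critical.
\end{theorem}

\begin{proof}
These valuation rings form the set $\X(A_P)$, which is a continuum by Theorem~\ref{classify}(3). Let $V$ be one of them, and suppose $A=A_1\cap\cdots\cap A_n$ with each $A_i$ an integrally closed overring. Let $B_i$ be the localization of $A_i$ at $A\setminus P$, so that $A_P=B_1\cap\cdots\cap B_n$. Each $B_i$ is either $F$ or an integrally closed G-domain, and not all are $F$. By Lemma~\ref{G}, the set $X=\bigcup_i\X(B_i)$ is nonempty and compact, and $\cJ(X)\subseteq\bigcap_iB_i=A_P\subseteq V$. By Theorem~\ref{rigid}, $V\in X$. So $V$ contains some $A_i$.
\end{proof}

In general, an isolated member of a representation can be redundant \cite[Example 4.6]{O16}, and for this reason the topological criterion of \cite[Theorem 3.6]{O16} is restricted to minimal representations. For the rings of Corollary~\ref{cic} no such restriction is needed, and the questions of existence and uniqueness have complete answers.

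\begin{theorem}\label{irredundant}
Let $A$ be a large completely integrally closed G-domain.
\begin{enumerate}
\item[\rm(1)] A subset $X$ of $\X(A)$ is a representation of $A$ if and only if it is dense in $\X(A)$.
\item[\rm(2)] A member of such a representation $X$ is irredundant if and only if it is isolated in $X$.
\item[\rm(3)] $A$ has an irredundant representation, by valuation rings of any rank, if and only if the isolated points of $\X(A)$ are dense. In this case they form the only irredundant representation of $A$ by rank one valuation rings.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The sets $\{V:f\in V\}$ are closed, so $X$ and its closure in $\X(A)$ have the same intersection. The closure is compact, so Corollary~\ref{cic} applies.

(2) The set $X\setminus\{V\}$ is dense if and only if $V$ is not isolated in $X$. Now use (1).

(3) If the isolated points are dense, they form an irredundant representation by (1) and (2). It is the only one in $\X(A)$, since a dense subset contains every isolated point, and a point isolated in a dense subset is isolated in $\X(A)$.

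Conversely, let $Y$ be an irredundant representation. Then $F\notin Y$. For $W\in Y$ let $W^1$ be the member of $\X(A)$ containing $W$, and let $X$ be the closure of $Y^1=\{W^1:W\in Y\}$ in $\X(A)$. Since $\cJ(X)\subseteq\M_{W^1}\subseteq W$ for all $W\in Y$, we have $\cJ(X)\subseteq A$. So $X=\X(A)$ by Theorem~\ref{rigid}. It remains to show that each $W^1$ is isolated. Choose $f\notin W$ that lies in all other members of $Y$. By Lemma~\ref{G}(3), the open set $U=\{V\in\X(A):f\notin V\}$ is nonempty. It contains no member of $Y^1$ other than $W^1$. Since $Y^1$ is dense, $U=\{W^1\}$.
\end{proof}

\section{Countable base rings}

We show next that largeness cannot be dropped. The construction is modeled on Stolzenberg's hull without analytic structure \cite{Sto}. We remove from the boundary of a polydisk a neighborhood of each of countably many hypersurfaces, taking the neighborhoods so thin that an interior point remains in the hull. The role of the maximum principle is played by the fact that a Rees valuation of a two-generated ideal in a regular ring has center of height at most two.

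We use the following notation in this section.
\begin{itemize}
\item $O$ is $\bZ_{(p)}$ with $t=p$, or $O$ is $k[t]_{(t)}$ with $k$ a finite or countable field.
\item $R=O[x_1,\ldots,x_n]$ with $n\geq2$, and $K$ is the quotient field of $R$.
\item $z$ is the valuation of $K$ given by $z(\sum a_\alpha x^\alpha)=\min_\alpha(\operatorname{ord}_t(a_\alpha)+|\alpha|)$, and $Z$ is its valuation ring.
\end{itemize}
List the nonzero elements of $R$ as $f_1,f_2,\ldots$, and choose rational numbers $\varepsilon_i>0$ such that $c:=\sum_i\varepsilon_iz(f_i)$ is finite. Let $S$ be the set of real valuations $v$ of $K$ such that
$$v\geq0\text{ on }R,\qquad v(t)=1,\qquad\min_jv(x_j)=0,\qquad\sum_i\varepsilon_iv(f_i)\leq c.$$

\begin{theorem}\label{countable}
The valuation rings of the members of $S$ form a continuum $X$ of rank one valuation rings dominating $O$. We have $Z\notin X$, but $\cA(X)\subseteq Z$ and $\cJ(X)\subseteq\M_Z$.
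\end{theorem}

\begin{proof}
Since $z(x_j)>0$ for all $j$, we have $Z\notin X$. Let $\Omega$ be the set of maps $v:R\to[0,\infty]$ that satisfy
$$v(fg)=v(f)+v(g),\quad v(f+g)\geq\min\{v(f),v(g)\},\quad v(0)=\infty,\quad v(t)=1,\quad\min_jv(x_j)=0.$$
This is a closed subset of $[0,\infty]^R$, so it is compact. The condition $\sum_i\varepsilon_iv(f_i)\leq c$ is closed, and it forces every $v(f_i)$ to be finite. So it cuts out $S$ from $\Omega$. Hence $S$ is compact, and so is $X$.

The inclusions in the theorem, and the fact that $S$ is nonempty, follow from the next claim.
\begin{equation}\label{max}
\text{For each $g\in K^\times$ there is $v\in S$ with $v(g)\leq z(g)$.}
\end{equation}
Write $g=f_a/f_b$. For $m\geq b$, let $\Omega_m$ be the set of $v\in\Omega$ such that
$$\sum_{i\leq m}\varepsilon_iv(f_i)\leq c\qquad\text{and}\qquad v(f_a)\leq v(f_b)+z(g).$$
These are decreasing closed sets, and any member of their intersection satisfies (\ref{max}). So it suffices to show that each $\Omega_m$ is nonempty.

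Choose a positive integer $N$ with $N\varepsilon_i\in\bZ$ for $i\leq m$, and put
$$P=\prod_{i\leq m}f_i^{N\varepsilon_i},\qquad e=z(P)\leq Nc,\qquad y=t^e/P.$$
Let $R'$ be the integral closure of $R[y]$. Since $R$ is essentially of finite type over $\bZ$ or a field, $R'$ is a finitely generated $R$-algebra. Since $z(y)=0$, we have $R'\subseteq Z$, so $t$ is not a unit of $R'$. Also $P$ is a unit of $R'[1/t]$, so $g\in R'[1/t]$.

Consider the finitely many height one primes of $R'$ containing $t$, with their valuations normalized by $v(t)=1$. Suppose $v(g)>z(g)$ for all of them. Then for large $l$, the element $g^l/t^{lz(g)+1}$ has nonnegative value at every height one prime of the normal Noetherian domain $R'$. So it lies in $R'\subseteq Z$. This is impossible, since its $z$-value is $-1$. Hence one of these primes $\mathfrak q$ has a valuation $v$ with $v(g)\leq z(g)$. From $v(y)\geq0$ we get $v(P)\leq e\leq Nc$, so $\sum_{i\leq m}\varepsilon_iv(f_i)\leq c$.

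Let $\mathfrak p=\mathfrak q\cap R$. The residue field $\kappa(\mathfrak q)$ is algebraic over the field generated by $\kappa(\mathfrak p)$ and the image of $y$. Since $R$ is universally catenary, the dimension formula \cite[Theorem 15.6]{Mat} gives
$$\operatorname{ht}\mathfrak p=\operatorname{ht}\mathfrak q+\operatorname{tr.deg}_{\kappa(\mathfrak p)}\kappa(\mathfrak q)\leq2.$$
The ideal $(t,x_1,\ldots,x_n)$ has height $n+1\geq3$ and $t\in\mathfrak p$, so some $x_j$ is not in $\mathfrak p$. Thus $\min_jv(x_j)=0$ and $v\in\Omega_m$. This proves (\ref{max}).

To see that $S$ is connected we use Berkovich's contraction \cite[Chapter 6]{Ber}. For $f\in R$ write $f(x+Y)=\sum_\alpha(\partial_\alpha f)Y^\alpha$, with $Y=(Y_1,\ldots,Y_n)$ and $\partial_\alpha f\in R$. For $v\in S$ and real $s\geq0$, put
$$v_s(f)=\min_\alpha\bigl(v(\partial_\alpha f)+|\alpha|s\bigr).$$
This is the pullback of a Gauss valuation on $K[Y]$ along $f\mapsto f(x+Y)$, so it is a valuation. We have $0\leq v_s\leq v$ on $R$, $v_s(t)=1$ and $v_s(x_j)=\min\{v(x_j),s\}$. Hence $v_s\in S$. For fixed $f\neq0$, $v_s(f)$ is continuous in $s$ and equals $v(f)$ for large $s$. So $v$ is joined to $v_0$ by a path in $S$. Finally, let $f=\sum a_\alpha x^\alpha\notin tR$, and choose $\alpha$ with $|\alpha|$ maximal such that $a_\alpha$ is a unit. Then $\partial_\alpha f\equiv a_\alpha$ modulo $tR$, so $v_0(f)=0$. Thus $v_0$ is the $t$-adic valuation of $R$, whatever $v$ was. Hence $S$ and $X$ are connected.
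\end{proof}

In the compact set $X\cup\{Z\}$, the ring $Z$ is isolated but redundant. Moreover, the continuum $X$ is not of the form $\X(A)$ for any ring $A$, since $A\subseteq\cA(X)$ forces $A\subseteq Z$. So Theorem~\ref{rigid}, Corollaries~\ref{cic} and~\ref{local}, and Theorem~\ref{irredundant} all fail over $O$. For function fields we obtain an exact dichotomy.

\begin{corollary}\label{dichotomy}
The following are equivalent for a finitely generated field extension $F/k$ of transcendence degree $n\geq2$.
\begin{enumerate}
\item[\rm(1)] $k$ is uncountable.
\item[\rm(2)] $X\mapsto\cA(X)$ is a bijection from the nonempty compact subsets of $\X(k)$ onto the completely integrally closed G-domains of $F$ containing $k$.
\item[\rm(3)] $\cJ(X)\neq0$ for every nonempty compact subset $X$ of $\X(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
That (1) implies (2) is Corollary~\ref{cic}, and (2) implies (3) by Lemma~\ref{G}(1). Suppose $k$ is finite or countable, and take $O=k[t]_{(t)}$ above. Let $F_0=k(x_1/t,\ldots,x_n/t)$, and let $S_0$ be the compact set of restrictions to $F_0$ of the members of $S$. Each is nontrivial, since $v(x_j/t)=-1$ for some $j$. But $z$ is trivial on $F_0$, because a nonzero element of $F_0$ is a quotient of forms of equal degree in $t,x_1,\ldots,x_n$. By (\ref{max}), no nonzero element of $F_0$ has positive value at all members of $S_0$.

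Identify $F_0$ over $k$ with a subfield of $F$ such that $[F:F_0]$ is finite. Let $S_1$ be the set of real valuations of $F$ whose restriction lies in $S_0$. It is closed under pointwise limits. If $f\in F^\times$ satisfies $f^d+c_1f^{d-1}+\cdots+c_d=0$ over $F_0$, then $w(f)\geq\min_iw(c_i)/i$ for $w\in S_1$. Applying this to $f$ and $1/f$ shows that $S_1$ is pointwise bounded, hence compact. Let $X$ be its image in $\X(k)$. If $0\neq f\in\cJ(X)$, then the norm of $f$ to $F_0$ has positive value at all members of $S_0$, a contradiction. So (3) fails.
\end{proof}

\section{A question of Gilmer and Heinzer}

Let $T$ be an indeterminate. For a valuation ring $W$ of $F$, let $W^*=W[T]_{\M_W[T]}$, and for a set $Y$ of valuation rings let $\Kr(Y)=\bigcap_{W\in Y}W^*$. When $Y$ is a representation of $A$, the ring $\Kr(Y)$ is a \emph{Kronecker function ring} of $A$. It is a B\'ezout domain with quotient field $F(T)$, it meets $F$ in $A$, and each of its valuation overrings has the form $W^*$. A $v$-domain, and in particular a completely integrally closed domain, has a Kronecker function ring that contains all the others. For these facts see \cite[Sections 32 and 34]{Gil}.

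Gilmer and Heinzer \cite[p.~310]{GH68} asked whether the largest Kronecker function ring of a $v$-domain $A$ has an irredundant representation whenever $A$ has one. Olberding \cite[Remark 6.2]{O16} showed that it does if $A$ has a \emph{strongly} irredundant representation, one in which no member can be replaced by a proper valuation overring. By Theorem~\ref{irredundant}(3), the answer is therefore affirmative for large completely integrally closed G-domains. We show that in general it is negative.

Let $L=\bC((t^{\bQ}))$ be the algebraically closed field of Hahn series, with valuation $\omega$ and valuation ring $O$. Let $I=\{0,1\}^{\bN}$ and $\gamma_i=i/(i+1)$ for $i\geq0$. For $\sigma\in I$ put $a_\sigma=\sum_i\sigma_it^{\gamma_i}$. With $d(\sigma,\tau)$ as in Section 3,
$$\omega(a_\sigma-a_\tau)=\gamma_{d(\sigma,\tau)}<1\qquad(\sigma\neq\tau).$$
Let $E=\{a_\sigma:\sigma\in I\}$, $F=L(x)$ and
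$$A=\{f\in L[x]:f(E)\subseteq O\}.$$
Since $O[x]\subseteq A$, the ring $A$ has quotient field $F$ and $A[1/t]=L[x]$. Let $w_\sigma$ be the valuation of $F$ given by
$$w_\sigma\Bigl(\sum_jc_j(x-a_\sigma)^j\Bigr)=\min_j(\omega(c_j)+j),$$
and let $W_\sigma$ be its valuation ring. Valuations of this kind are a standard tool for rings of integer-valued polynomials; see for example \cite{Per}.

\begin{lemma}\label{cantor}
\begin{enumerate}
\item[\rm(1)] The $W_\sigma$ are distinct, and $\sigma\mapsto w_\sigma(f)$ is continuous for each $f\in F^\times$.
\item[\rm(2)] $A=L[x]\cap\bigcap_{\sigma\in I}W_\sigma$. In particular, $A$ is completely integrally closed.
\item[\rm(3)] For each cylinder $C\subseteq I$ of length $n\geq1$, there is $f\in L[x]\setminus A$ such that $f\in W_\tau$ for all $\tau\notin C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2). For $\alpha\in L$ we have $w_\sigma(x-\alpha)=\min\{\omega(a_\sigma-\alpha),1\}$. Taking $\alpha=a_\sigma$ shows that the $w_\sigma$ are distinct. Since they agree on $L$, their rings are distinct. If $\omega(a_\sigma-\alpha)<1$, then $\omega(a_\tau-\alpha)=\omega(a_\sigma-\alpha)$ for all $\tau$ near $\sigma$. Otherwise $\omega(a_\tau-\alpha)=\gamma_{d(\sigma,\tau)}$ for all $\tau\neq\sigma$, and this tends to $1$ as $\tau\to\sigma$. Factoring a nonzero $f\in L[x]$ into linear factors, we obtain
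$$\omega(f(a_\sigma))\ \geq\ w_\sigma(f)\ =\ \lim_{\tau\to\sigma}w_\tau(f)\ =\lim_{\tau\to\sigma,\ \tau\neq\sigma}\omega(f(a_\tau)).$$
This gives the continuity in (1) and the equality in (2).

(3) Choose one point $\rho$ in each cylinder of length $n$, and let $P$ be the product of the factors $x-a_\rho$ with $\rho\notin C$. For any $\tau\in I$, the product of the factors $x-a_\rho$ with $\rho$ outside the cylinder of $\tau$ has $w_\tau$-value $r=\sum_{j<n}2^{n-1-j}\gamma_j$. So $w_\tau(P)=r$ for $\tau\in C$. If $\tau\notin C$, then $P$ is obtained from this product by deleting a factor of value at most $\gamma_{n-1}$ and inserting one of value at least $\gamma_n$. So $w_\tau(P)\geq r':=r+\gamma_n-\gamma_{n-1}>r$. By (2), $f=P/t^{r'}$ is as required.
\end{proof}

\begin{theorem}
The completely integrally closed domain $A$ is an irredundant intersection of valuation overrings, but its largest Kronecker function ring $B$ is not.
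\end{theorem}

\begin{proof}
For $\alpha\in L$ let $U_\alpha=L[x]_{(x-\alpha)}$. Put $V_\alpha=\{f\in U_\alpha:f(\alpha)\in O\}$ if $\alpha\in E$, and $V_\alpha=U_\alpha$ otherwise. These are valuation rings of $F$, and $A=\bigcap_{\alpha\in L}V_\alpha$. Given $\alpha\in L$, at most one $\beta\in E$ has $\omega(\beta-\alpha)\geq1$. So there is $b\in L^\times$ with $\omega(b)\geq\omega(\beta-\alpha)$ for all $\beta\in E\setminus\{\alpha\}$. Then $b/(x-\alpha)$ lies in $V_\beta$ for all $\beta\neq\alpha$, but not in $V_\alpha$. Hence the representation is irredundant.

For the second assertion we use the following fact.
\begin{quote}
$(*)$\ \ If a Pr\"ufer domain is an intersection of finitely many overrings, then each of its valuation overrings contains one of them.
\end{quote}
Indeed, localizing at the center of a valuation overring expresses that valuation ring as a finite intersection of its own overrings, and these form a chain.

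Let $R_0=\Kr(\{U_\alpha:\alpha\in L\})$, and for $C\subseteq I$ let $R_C=\Kr(\{W_\sigma:\sigma\in C\})$. By Lemma~\ref{cantor}(2), $R_0\cap R_I$ is a Kronecker function ring of $A$, so it is contained in $B$. Let $w_\sigma^*$ be the Gauss extension of $w_\sigma$ to $F(T)$, whose ring is $W_\sigma^*$. By Lemma~\ref{cantor}(1), $\sigma\mapsto w_\sigma^*(\psi)$ is continuous for each nonzero $\psi\in F(T)$.

Suppose that $B=\bigcap_{W\in Y}W^*$ is an irredundant representation. Then $Y$ is a representation of $A$.

We claim that $B\subseteq W_\sigma^*$ for all $\sigma$. If not, there are $\psi\in B$ and a cylinder $C$ of positive length such that $w_\tau^*(\psi)\leq-1$ for all $\tau\in C$. (Use continuity, and replace $\psi$ by a power.) Then $1/(t\psi)\in R_C$. Let $f$ be as in Lemma~\ref{cantor}(3), and let $W\in Y$. By $(*)$, $W^*$ contains $R_0$, $R_C$ or $R_{I\setminus C}$. If it contains $R_C$, then it contains $\psi\cdot1/(t\psi)=1/t$, and hence it contains $A[1/t]=L[x]$. The rings $R_0$ and $R_{I\setminus C}$ contain $f$. So in every case $f\in W$. Thus $f\in A$, a contradiction that proves the claim.

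Since $1/t\notin A$, some $W\in Y$ does not contain $L[x]$. Then $W^*\not\supseteq R_0$, so $W^*\supseteq R_I$ by $(*)$. Let $B'$ be the intersection of the other members of the representation of $B$, and choose $\varphi\in B'\setminus W^*$. Then $\varphi\notin R_I$, so the open set $\{\sigma\in I:w_\sigma^*(\varphi)<0\}$ is nonempty, and therefore infinite. For each $\sigma$ in this set, $W_\sigma^*$ contains $B=W^*\cap B'$ but not $B'$. By $(*)$ it contains $W^*$, so $W\subseteq W_\sigma$. Hence the valuation ring $W$ has infinitely many rank one overrings, which is impossible.
\end{proof}

\end{document}
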